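\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A sharp criterion for the contact angle condition]
{A sharp criterion for the contact angle condition in the singular limit of diffused interface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider critical points of a diffused interface energy with an arbitrary smooth contact energy on the boundary. We prove that equipartition of energy holds up to the boundary, in all domains and for all bounded sequences of critical points, if and only if two explicit functions of one variable are quasi-convex. In that case the energy on the boundary is quantized, and the limit interface is an integral varifold with finite first variation which satisfies a generalized contact angle condition. Otherwise there are critical points in the disc whose limit varifold is not rectifiable and has infinite first variation. For critical points of bounded Morse index, no condition on the contact energy is needed.
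\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\e\to0$ of critical points of
\begin{equation}\label{energy}
E_\e(u)=\int_\Omega \frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\,dx+\int_{\pO}\sigma(u)\,d\cH^{n-1},
\end{equation}
possibly under a constraint on $\int_\Omega u\,dx$. Here $\Omega\subset\R^n$ is a smooth bounded domain, $W$ is a double well potential vanishing at $\pm1$, and $\sigma$ is the contact energy in Cahn's theory of wetting \cite{C}. Set
\begin{equation}\label{F}
\Phi(s)=\int_{-1}^s\sqrt{2W},\qquad c_0=\Phi(1),\qquad F_\pm(s)=\sigma(s)+|\Phi(s)-\Phi(\pm1)|.
\end{equation}
Thus $F_\pm(s)$ is the least energy per unit area of a flat layer joining the value $s$ on the wall to the phase $\pm1$.

For minimizers, Modica \cite{M2} proved by $\Gamma$-convergence that the limit interface meets $\pO$, in a weak sense, at the angle $\theta$ given by
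\begin{equation}\label{angle}
c_0\cos\theta=\inf F_+-\inf F_-.
\end{equation}
For general critical points, the interior behavior is described by a limit varifold $V$, by the work of Hutchinson and Tonegawa \cite{HT}. Kagaya and Tonegawa \cite[Theorem 3.2]{KT} showed that $V$ has finite first variation and satisfies a generalized contact angle condition under two further hypotheses. The first is that $|\sigma'|\le C_1\sqrt{2W}$ with $C_1<1$. This excludes every nonconstant linear or quadratic $\sigma$. The second is that the discrepancy between the two bulk terms of \eqref{energy} does not concentrate on $\pO$. They conjectured that the latter holds under a geometric condition such as convexity.

For $\sigma=0$ the vanishing of the discrepancy is known. See \cite{MT,K} for the gradient flow, and Li, Parise and Sarnataro \cite{LPS} for critical points in general domains, where $V$ is also shown to be integral up to the boundary. For nonconstant $\sigma$, Marshall-Stevens, Takada, Tonegawa and Workman \cite{MTTW} extended the contact angle condition to the gradient flow, keeping both hypotheses.

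We determine exactly which contact energies make the discrepancy vanish. By Theorem \ref{thm:main}, it vanishes for all domains and all bounded sequences of critical points if and only if $F_+$ and $F_-$ are quasi-convex. When this condition holds, no convexity of $\Omega$ is needed. When it fails, there is a counterexample in the disc. We also show that the discrepancy vanishes for every $\sigma$ if the Morse index is $o(\e^{1-n})$. Whenever it vanishes, we identify the energy left on $\pO$ and derive a contact angle condition. The main tool is a Liouville theorem for translation invariant probability measures on solutions in a half-space.

Section \ref{sec:pre} fixes the notation and recalls the interior theory. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:rem} gives examples and comments on the scope of the results.

\section{Preliminaries and interior behavior}\label{sec:pre}

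Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\nu$, and let $\sigma\in C^\infty(\R)$ be arbitrary. Our assumptions are numbered as in \cite{KT}.
\begin{itemize}
\item[(A1)] $W\in C^\infty(\R)$ is nonnegative, vanishes at $\pm1$, has exactly one local maximum in $(-1,1)$, and $W''>0$ on $\{|s|\ge\gamma\}$ for some $\gamma\in(0,1)$.
\item[(A2)] $\e_i\to0$, and $u_{\e_i}\in C^\infty(\overline\Omega)$ and $\lambda_{\e_i}\in\R$ satisfy
\begin{equation}\label{eq}
-\e_i\Delta u_{\e_i}+\e_i^{-1}W'(u_{\e_i})=\lambda_{\e_i}\quad\mbox{in }\Omega.
\end{equation}
\item[(A3)] $|u_{\e_i}|\le C$, $|\lambda_{\e_i}|\le C$ and $E_{\e_i}(u_{\e_i})\le E_0$ for some $C>1$ and $E_0$.
\end{itemize}
We usually omit the index $i$.

We follow \cite{A,S} for varifolds. An $(n-1)$-varifold $V$ is a Radon measure on $G_{n-1}(\R^n)=\R^n\times\mathbf G(n,n-1)$. Its weight is $\|V\|$, and its first variation is $\delta V(g)=\int\nabla g\cdot S\,dV(x,S)$, where a plane $S$ is identified with the orthogonal projection onto it. We write $V_\Omega$ for the restriction of $V$ to $G_{n-1}(\Omega)$. For $f\in L^\infty(\pO)$, $f|\pO|$ is the (signed) varifold given by $\pO$ with multiplicity $f$.

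Define on $\Omega$
\[
e_\e=\frac{\e|\nabla u_\e|^2}{2}+\frac{W(u_\e)}{\e},\qquad
\xi_\e=\frac1{c_0}\Big(\frac{\e|\nabla u_\e|^2}{2}-\frac{W(u_\e)}{\e}\Big),
\]
and let $V_\e(\phi)=c_0^{-1}\int_{\{\nabla u_\e\ne0\}}\phi(x,(\nabla u_\e)^\perp)\,e_\e\,dx$.

\begin{thm}[{\cite[Theorem 1]{HT}}]\label{thm:HT}
Assume (A1)--(A3). Along a subsequence, $\lambda_\e\to\lambda$, $u_\e\to u\in BV(\Omega;\{\pm1\})$ in $L^1$, $V_\e\to V$ as varifolds in $\R^n$, and $c_0^{-1}e_\e\,dx\to\mu$ and $|\xi_\e|\,dx\to\xi$ as measures on $\R^n$. The varifold $V_\Omega$ is integral and ${\rm spt}\,\xi\subset\pO$.
\end{thm}

We always work with such a subsequence, and we denote the trace of $u$ on $\pO$ again by $u$. We may also assume that the traces of $u_\e$ generate a Young measure $(\mathcal Y_x)_{x\in\pO}$. This means that $f(u_\e)\rightharpoonup\int f\,d\mathcal Y_x$ weakly$^*$ in $L^\infty(\pO)$ for every continuous $f$. Put $\bar\sigma(x)=\int\sigma\,d\mathcal Y_x$.

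\section{Boundary behavior}\label{sec:main}

The remaining assumptions of \cite{KT} are the following.
\begin{itemize}
\item[(A4)] $|\sigma'|\le C_1\sqrt{2W}$ on $\R$ for some $C_1<1$.
\item[(A5)] $\e\langle\nabla u_\e,\nu\rangle=-\sigma'(u_\e)$ on $\pO$.
\item[(A6)] $\xi=0$.
\end{itemize}
Condition (A5) is the natural boundary condition for \eqref{energy}. We replace (A4) and (A6) by a condition on $W$ and $\sigma$ alone.
\begin{itemize}
\item[(Q)] $F_+$ and $F_-$ are quasi-convex, that is, $F_\pm(s_2)\le\max\{F_\pm(s_1),F_\pm(s_3)\}$ whenever $s_1<s_2<s_3$.
\end{itemize}
For $\omega=\pm1$ we write $F_\omega=F_\pm$, $q=\sqrt{2W}$ and $p_\omega(s)={\rm sign}(\omega-s)\,q(s)$. Then $F_\omega\in C^1(\R)$ and $F_\omega'=\sigma'-p_\omega$. Condition (Q) says that $F'_\omega$ never passes from positive to negative values.

The first result concerns a single sequence. Let ${\rm ind}(u_\e)$ be the Morse index of the form
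\[
\int_\Omega\e|\nabla\phi|^2+\e^{-1}W''(u_\e)\phi^2\,dx+\int_{\pO}\sigma''(u_\e)\phi^2\,d\cH^{n-1}
\]
on $H^1(\Omega)$. A volume constraint changes it by at most one.

\begin{thm}\label{thm:equi}
Assume (A1)--(A3) and (A5). Then (A6) holds if and only if $V$ is rectifiable. Moreover, each of the following implies (A6):
\begin{itemize}
\item[(1)] $F_+$ and $F_-$ are quasi-convex on $[-C,C]$;
\item[(2)] $\e^{n-1}{\rm ind}(u_\e)\to0$;
\item[(3)] $\|\delta V\|(\R^n)<\infty$.
\end{itemize}
\end{thm}

Without (A4), the limit $V$ contains the energy of boundary layers, which is not a multiple of $c_0$. To separate these layers from the interface, let
\[
K=\{c_0^{-1}F_\omega(s):\omega=\pm1,\ |s|\le C,\ F'_\omega(s)=0\}.
\]
By Sard's theorem this is a compact null set. Fix $\kappa\notin K+\Z$ smaller than every element of $K$.

\begin{thm}\label{thm:str}
Assume (A1)--(A3), (A5) and (A6).
\begin{itemize}
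\item[(1)] We have $V=V_\Omega+\Theta|\pO|$ with $\Theta\in L^\infty(\pO)$. Put $\beta=\Theta+\bar\sigma/c_0$. For $\cH^{n-1}$ a.e.\ $x\in\pO$ and every $s\in{\rm spt}\,\mathcal Y_x$, there are $\omega\in\{\pm1\}$ and an integer $N\ge0$ such that
\begin{equation}\label{quant}
F'_\omega(s)=0,\qquad \beta(x)=c_0^{-1}F_\omega(s)+N,\qquad u(x)=(-1)^N\omega.
\end{equation}
\item[(2)] Define $\rho:\pO\to(\kappa,\kappa+1)$ by $\rho\equiv\beta$ modulo $1$. Then $\rho\in BV(\pO)$, and $\hat V=V_\Omega+(\beta-\rho)|\pO|$ is an integral varifold with $\|\delta\hat V\|(\R^n)<\infty$. For every $g\in C(\pO;\R^n)$ with $\langle g,\nu\rangle=0$,
\begin{equation}\label{young}
\delta\hat V\lfloor_{\pO}(g)=\int_{\pO}\langle g,dD\rho\rangle.
\end{equation}
\end{itemize}
\end{thm}

The function $c_0\beta$ is the total tension of the wall, and \eqref{young} is Young's law: the tangential force exerted by the interface equals the jump of the remaining tension. Our main theorem says that (Q) is the exact range in which this description is valid.

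\begin{thm}\label{thm:main}
Let $W$ satisfy (A1) and let $\sigma\in C^\infty(\R)$.
\begin{itemize}
\item[(1)] If (Q) holds, then (A6) and the conclusions of Theorem \ref{thm:str} hold for every $n\ge2$, every $\Omega$ and every sequence satisfying (A2), (A3) and (A5).
\item[(2)] If (Q) fails, then there is a sequence in the unit disc satisfying (A2), (A3) and (A5) for which $\xi\ne0$, $V$ is not rectifiable and $\|\delta V\|(\R^2)=\infty$.
\end{itemize}
\end{thm}

The first part of the next statement removes (A6) from the theorem of \cite{KT}. The second shows that Modica's angle also governs critical points.

\begin{cor}\label{cor}
Assume (A1)--(A3) and (A5), and define $\theta$ by \eqref{angle}. Suppose that one of the following holds.
\begin{itemize}
\item[(1)] (A4) holds. In this case put $s_{\pm1}=\pm1$.
\item[(2)] Each $F_\omega$ has exactly one critical point $s_\omega$, which is a minimum, and $0<|\cos\theta|<1$.
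\end{itemize}
Then there is $\tilde u\in BV(\pO;\{\pm1\})$ such that $u_\e\to s_{\tilde u}$ in $L^1(\pO)$. The varifold $V'=V-c_0^{-1}|\Phi(s_{\tilde u})-\Phi(\tilde u)|\,|\pO|$, which equals $V$ in case (1), is integral. Both $V$ and $V'$ have finite first variation, and for $g$ as in \eqref{young},
\[
\delta V'\lfloor_{\pO}(g)=\cos\theta\int_{\partial^*\{\tilde u=1\}}\langle g,\tau\rangle\,d\cH^{n-2},
\]
where $\tau$ is the inner unit normal of $\{\tilde u=1\}$ in $\pO$.
\end{cor}

\section{Proof of Theorems \ref{thm:equi}, \ref{thm:str} and \ref{thm:main}}\label{sec:proof}

Until Section \ref{sec:ex} we assume (A1)--(A3) and (A5), and we pass to subsequences freely. The letter $c$ denotes positive constants independent of $\e$. Let $d$ be the signed distance to $\pO$, positive in $\Omega$. Near $\pO$, let $\nabla'$ be the part of the gradient orthogonal to $\nabla d$. A vector field is called tangential if $\langle g,\nu\rangle=0$ on $\pO$. Elliptic estimates for the Neumann problem at scale $\e$ give
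\begin{equation}\label{reg}
\e^j|\nabla^ju_\e|\le c\quad\mbox{on }\overline\Omega,\qquad j=1,2,3.
\end{equation}

\subsection{Reduction to a half-space}

\begin{lem}
For every tangential $g\in C^1(\overline\Omega;\R^n)$,
\begin{equation}\label{stress}
\int_\Omega(e_\e I-\e\nabla u_\e\otimes\nabla u_\e)\cdot\nabla g
+\int_{\pO}\sigma(u_\e)\dv_{\pO}g=\lambda_\e\int_\Omega u_\e\dv g.
\end{equation}
For $0<b<1-\gamma$ and $0\le\phi\in C^1(\overline\Omega)$, with $c$ independent of $b$ and $\phi$,
\begin{equation}\label{wells}
\limsup_{\e\to0}\int_{\{||u_\e|-1|<b\}}\phi\,e_\e\le cb\Big(\int\phi\,d\mu+\int_{\pO}\phi\,d\cH^{n-1}\Big).
\end{equation}
\end{lem}

\begin{proof}
The tensor in \eqref{stress} has divergence $\lambda_\e\nabla u_\e$. Integration by parts and (A5) give \eqref{stress}, as in \cite[Lemma 4.1]{KT}.

Let $h(s)=\max\{-b,\min\{s-\omega,b\}\}$ for $\omega s\ge\gamma$, $\omega=\pm1$, and let $h$ be affine on $[-\gamma,\gamma]$. Testing \eqref{eq} with $\phi h(u_\e)$ gives
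\[
\int_\Omega\phi\Big(\e h'|\nabla u_\e|^2+\frac{hW'}{\e}\Big)
=\int_\Omega h\,\big(\lambda_\e\phi-\e\langle\nabla u_\e,\nabla\phi\rangle\big)-\int_{\pO}\phi h\sigma'.
\]
The bracket on the left is at least $e_\e$ where $||u_\e|-1|<b$, nonnegative where $|u_\e|\ge\gamma$, and at least $-cb\,e_\e$ elsewhere. The first integral on the right tends to zero because $h(\pm1)=0$. Since $|h|\le b$, we obtain \eqref{wells}.
\end{proof}

Write points of $\mathbb H=\R^{n-1}\times[0,\infty)$ as $(z,t)$. Let $\mathcal X$ be the set of smooth solutions of
\begin{equation}\label{half}
\Delta v=W'(v)\ \mbox{ in }\mathbb H,\qquad v_t=\sigma'(v)\ \mbox{ on }\{t=0\},\qquad |v|\le C.
\end{equation}
Their derivatives are uniformly bounded, so $\mathcal X$ is compact in $C^2_{\rm loc}(\mathbb H)$. We call $v$ \emph{flat} if it is independent of $z$. A probability measure $\PP$ on $\mathcal X$, with expectation $\E$, is \emph{invariant} if it is preserved by all translations in $z$.

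We record the blow-ups of $u_\e$ along $\pO$ by such a measure, following the idea of Alberti and M\"uller \cite{AM}. Up to a null set, divide $\pO$ into finitely many open pieces, each with an orthonormal frame which is smooth near its closure. For $y$ in a piece, identify ${\rm Tan}_y\pO$ with $\R^{n-1}$ and set
\[
v_{\e,y}(z,t)=u_\e(y'-\e t\nu(y')),\qquad y'=\exp_y(\e z).
\]
We cut this function off smoothly outside $\{|(z,t)|\le\e^{-1/2}\}$. Let $\PP_\e$ be its law when $y$ is uniformly distributed on $\pO$.

\begin{lem}\label{lem:P}
Along a subsequence, $\PP_\e$ converges to an invariant probability measure $\PP$ on $\mathcal X$. For continuous $f$ and $L>0$,
\begin{equation}\label{conv}
\begin{split}
&\frac1\e\int_{\{0<d<L\e\}}f(u_\e,\e|\nabla u_\e|,\e|\nabla'u_\e|)\,dx\\
&\qquad\longrightarrow\cH^{n-1}(\pO)\,\E\int_0^Lf(v,|\nabla v|,|\nabla_zv|)(0,t)\,dt.
\end{split}
\end{equation}
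For $\PP$ a.e.\ $v$ there is $\omega\in\{\pm1\}$ such that
\begin{equation}\label{limit}
v\to\omega,\quad\nabla v\to0\qquad\mbox{as $t\to\infty$, locally uniformly in }z.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{reg}, all $v_{\e,y}$ lie in one compact subset of $C^2_{\rm loc}(\mathbb H)$, and their limits as $\e\to0$ solve \eqref{half}. This gives a limit $\PP$ carried by $\mathcal X$.

Fix $z_0$. On compact subsets of a piece, $y\mapsto\tilde y=\exp_y(\e z_0)$ is injective with Jacobian $1+O(\e)$, and $v_{\e,y}(\cdot+z_0,\cdot)-v_{\e,\tilde y}\to0$ in $C^2_{\rm loc}$ uniformly in $y$. Hence $\PP$ is invariant. Integration in normal coordinates gives \eqref{conv}.

By \eqref{conv} and (A3), $\E\int_0^\infty(|\nabla v|^2+W(v))(0,t)\,dt<\infty$. Thus almost surely the Lipschitz function $|\nabla v|^2+W(v)$ is integrable on every $\{|z|<R\}$. This implies \eqref{limit}.
\end{proof}

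Let $\alpha$ be the limit of the measures $c_0^{-1}\e|\nabla'u_\e|^2dx$ in a neighborhood of $\pO$.

\begin{lem}\label{lem:equiv}
We have
\begin{equation}\label{defect}
\lim_{\e\to0}\int_\Omega\xi_\e\,dx=\alpha(\pO)\ge\frac{\cH^{n-1}(\pO)}{c_0}\,\E\int_0^\infty|\nabla_zv|^2(0,t)\,dt.
\end{equation}
The following are equivalent, and they hold if $\|\delta V\|(\R^n)<\infty$:
\begin{itemize}
\item[(a)] $\xi=0$;
\item[(b)] $\alpha(\pO)=0$;
\item[(c)] $\PP$ a.e.\ $v$ is flat;
\item[(d)] $S={\rm Tan}_x\pO$ for $V$ a.e.\ $(x,S)$ with $x\in\pO$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty((-1,1))$ with $\psi(t)=t$ near $0$, and put $g_\delta=\delta\psi(d/\delta)\nabla d$. Then $\nabla g_\delta=\psi'(d/\delta)\nabla d\otimes\nabla d+O(\delta)$, and \eqref{stress} becomes
\[
\int_\Omega\psi'(d/\delta)\big(\e|\nabla'u_\e|^2-c_0\xi_\e\big)\,dx=O(\delta).
\]
Let $\e\to0$ and then $\delta\to0$. As $\xi_\e\to0$ in $L^1_{\rm loc}(\Omega)$, we get the equality in \eqref{defect}. The inequality follows from \eqref{conv}. In particular (a)$\Rightarrow$(b)$\Rightarrow$(c).

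Assume (c). A flat solution with \eqref{limit} satisfies $v_t^2=2W(v)$. By \eqref{conv}, $\int_{\{d<L\e\}}|\xi_\e|\to0$ for every $L$. Bounded entire solutions of $\Delta v=W'(v)$ satisfy $|\nabla v|^2\le2W(v)$ by \cite{M1}, so compactness gives
\[
\lim_{L\to\infty}\limsup_{\e\to0}\sup_{\{d\ge L\e\}}\e\xi_\e^+=0.
\]
The set $\{||u_\e|-1|\ge b\}$ has measure at most $c(b)\e$, so the integral of $\xi_\e^+$ over it tends to zero. By \eqref{wells}, $\limsup\int_\Omega\xi_\e^+\le cb$ for every small $b$. Hence $\int_\Omega\xi_\e^+\to0$. Since $\lim\int_\Omega\xi_\e\ge0$ by \eqref{defect}, (a) follows.

Put $A=\int_{G_{n-1}(\pO)}|S\nabla d|^2dV$, so that (d) means $A=0$. For $S=(\nabla u_\e)^\perp$ we have $\e|\nabla'u_\e|^2=(e_\e+c_0\xi_\e)|S\nabla d|^2$. Thus $\alpha(\pO)\le2A$ always, and $\alpha(\pO)=A$ under (a). This proves the equivalence with (d). Finally $\delta V(g_\delta)\to A$ while $\sup|g_\delta|\to0$, so $A=0$ if $\|\delta V\|$ is finite.
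\end{proof}

\subsection{Liouville theorems}

Write $p=p_{1}$. This function is smooth on $(-1,\infty)$, and $pp'=W'$, $p'(1)<0$.

\begin{lem}\label{lem:fol}
Let $\PP$ be any invariant probability measure on $\mathcal X$.
\begin{itemize}
\item[(1)] If $-1<a_0<C$ and $F_+'\ge0$ on $[a_0,C]$, then almost every $v$ is flat or satisfies $v(\cdot,0)\le a_0$.
\item[(2)] If $(s-s_*)F_+'(s)\ge0$ on $[-C,C]$ for some $s_*$, and $v\ge1$ almost surely, then almost every $v$ is flat.
\end{itemize}
\end{lem}

\begin{proof}
In case (2) put $a_0=0$. For $a\in[a_0,C]$, let $U(t,a)$ solve $U_t=p(U)$ with $U(0,a)=a$. Then $U\to1$ exponentially as $t\to\infty$, and
\[
U_a=\exp\int_0^tp'(U)\le ce^{-t/c},\qquad \Big|\frac{U_{aa}}{U_a}\Big|=\Big|\int_0^tp''(U)U_a\Big|\le k-1
\]
for some constant $k$. Since $W''>0$ on $[1,C]$, the maximum principle for bounded functions gives $v\le U(t,C)$. We can therefore define a locally Lipschitz function $a:\mathbb H\to[a_0,C]$ by
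\[
U(t,a(z,t))=\max\{v(z,t),U(t,a_0)\}.
\]
On the open set $\{a>a_0\}$, put $Y=U_a\nabla a=\nabla v-p(v)\mathbf e_n$. This field is bounded, and $\dv Y=-p'(v)Y_n$. Using $U_{at}=p'(U)U_a$, we find for any smooth $\phi$ that
\begin{equation}\label{divY}
\dv\big(\phi(a)U_aY\big)=\Big(\phi'(a)+\phi(a)\frac{U_{aa}}{U_a}\Big)|Y|^2.
\end{equation}
Take $\phi(a)=\sinh(k(a-a_1))$, with $a_1=a_0$ in case (1) and $a_1=s_*$ in case (2). The right side of \eqref{divY} is then at least $|Y|^2$.

Extend $Y$ by zero to $\mathbb H$. The field $\phi(a)U_aY$ is locally Lipschitz: in case (1) because $\phi(a_0)=0$, and in case (2) because $a>a_0$ everywhere. It decays exponentially in $t$. On $\{t=0\}$ its last component is $\phi(v)F_+'(v)1_{\{v>a_0\}}\ge0$.

Multiply \eqref{divY} by $0\le\chi\in C_c^\infty(\R^{n-1})$, integrate over $\mathbb H$ and take expectations. The term containing $\nabla\chi$ vanishes, since by invariance the expectation of the field is independent of $z$. Hence $\E\int\chi|Y|^2\le0$, and $a$ is almost surely a constant function. If $a>a_0$, then $v=U(t,a)$ is flat. If $a=a_0$, then $v(\cdot,0)\le a_0$.
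\end{proof}

\begin{lem}\label{lem:liou}
Suppose that $F_\pm$ are quasi-convex on $[-C,C]$. If $\PP$ is invariant and \eqref{limit} holds almost surely, then almost every $v$ is flat.
\end{lem}

\begin{proof}
Suppose not. Conditioning on a translation invariant event preserves invariance. Replacing $s$ by $-s$ if necessary, we may thus assume that almost every $v$ is not flat and has $\omega=1$. Choose $s_*\in[-C,C]$ with $(s-s_*)F'_+(s)\ge0$ on $[-C,C]$.

\emph{Step 1.} If $s_*\le-1$, Lemma \ref{lem:fol}(1) with $a_0\downarrow-1$ applies. Its proof gives $v\le U(t,a_0)$ for all $a_0>-1$, hence $v\le-1$, which contradicts $\omega=1$. So $s_*>-1$, and $v(\cdot,0)\le s_*$ by the same lemma (trivially if $s_*=C$). Consequently, almost surely,
\begin{equation}\label{oneside}
v_t=\sigma'(v)\le p(v)\le q(v)\quad\mbox{on }\{t=0\}.
\end{equation}
By Lemma \ref{lem:fol}(2), the invariant event $\{\inf v\ge1\}$ has probability zero.

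\emph{Step 2.} We have no corresponding lower bound for $v_t$, so we pass to the monotone envelope
\[
w(z,t)=\inf_{h\ge0}v(z,t+h).
\]
It is Lipschitz, $w_t\ge0$, and it satisfies \eqref{limit} with $\omega=1$. The minimum of finitely many solutions is a weak supersolution by Kato's inequality. Passing to the limit, we get $\Delta w\le W'(w)$ in distributions on $\{t>0\}$. We claim that
\[
J=w_t\nabla w-\big(\tfrac12|\nabla w|^2+W(w)\big)\mathbf e_n\quad\mbox{satisfies}\quad\dv J\le0.
\]
Indeed, the same field formed with a mollification $w^\delta$ has divergence $w^\delta_t(\Delta w^\delta-W'(w^\delta))\le c\delta$, and it converges to $J$ in $L^1_{\rm loc}$.

For $0\le\chi\in C_c^\infty(\R^{n-1})$, let $H(t)=\E\int\chi(z)J_n(z,t)\,dz$. By invariance, $H'\le0$ in distributions. Also $H(t)\to0$ as $t\to\infty$ by dominated convergence. Thus $H\ge0$ a.e. This is a one-sided, averaged form of the Hamiltonian identity (cf.\ \cite{G}).

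\emph{Step 3.} Where $w<v$ we have $w_t=0$. Almost everywhere on $\{w=v\}$ we have $0\le w_t=v_t\le q(w)+ct$ by \eqref{oneside}. Therefore, for $t<1$,
\[
2J_n=w_t^2-|\nabla_zw|^2-q(w)^2\le ct-|\nabla_zw|^2-q(w)^21_{\{w<v\}}.
\]
It follows that, for a.e.\ $t\in(0,1)$,
\[
\E\int\chi\big(|\nabla_zw|^2+q(w)^21_{\{w<v\}}\big)(z,t)\,dz\le c(\chi)\,t.
\]
Let $t\to0$, and use lower semicontinuity and Fatou's lemma. Almost surely, $w(\cdot,0)$ is a constant $m=\inf v$, and either $q(m)=0$ or $v(\cdot,0)\equiv m$.

If $v(\cdot,0)\equiv m$, then each $\psi=\partial_{z_j}v$ solves $\Delta\psi=W''(v)\psi$ with $\psi=\psi_t=0$ on $\{t=0\}$. By unique continuation $v$ is flat, which we have excluded. The case $m=1$ was excluded in Step 1. If $m=-1$, then $v$ attains its infimum $-1$ on each vertical ray, because $v\to1$. An interior minimum contradicts the strong maximum principle. At a boundary minimum Hopf's lemma gives $v_t>0=q(-1)$, contradicting \eqref{oneside}.
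\end{proof}

For $v\in\mathcal X$ let
\[
B_v(\phi,\psi)=\int_{\mathbb H}\langle\nabla\phi,\nabla\psi\rangle+W''(v)\phi\psi+\int_{\{t=0\}}\sigma''(v)\phi\psi.
\]
We call $v$ stable if $B_v(\phi,\phi)\ge0$ for all compactly supported Lipschitz functions $\phi$ on $\mathbb H$.

\begin{lem}\label{lem:stable}
If $\PP$ is invariant and almost every $v$ is stable, then almost every $v$ is flat.
\end{lem}

\begin{proof}
Let $\psi=\partial_{z_j}v$, so that $B_v(\psi,\cdot)=0$. Fix $0\le\phi\in C_c^\infty(\{t>0\})$ and set $\phi_R(z,t)=\int_{|y|<R}\phi(z-y,t)\,dy$. For large $R$, let $\zeta$ be a cutoff equal to $1$ on $B_{2R}$ and supported in $B_{3R}$, with $|\nabla\zeta|\le c/R$. Testing the equation for $\psi$ with $\zeta^2\psi^+$ gives
\[
B_v(\zeta\psi^+,\zeta\psi^+)=\int(\psi^+)^2|\nabla\zeta|^2\le cR^{n-2}.
\]
Also $B_v(\phi_R,\phi_R)\le cR^{n-1}$. The Cauchy--Schwarz inequality for $B_v$ yields $|B_v(\psi^+,\phi_R)|\le cR^{n-3/2}$. By invariance, $\E B_v(\psi^+,\phi_R)$ is a positive constant times $R^{n-1}\E B_v(\psi^+,\phi)$. Hence $\E B_v(\psi^+,\phi)=0$.

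Kato's inequality gives $B_v(\psi^+,\phi)\le0$. So almost surely $\Delta\psi^+=W''(v)\psi^+$ in $\{t>0\}$. By the strong maximum principle $\psi$ does not change sign, and $v$ is monotone in $z_j$. Then $R\,\E|\psi(0,t)|=\E\int_0^R|\psi(s\mathbf e_j,t)|\,ds\le2C$ for all $R$, so $\psi=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Case (1) follows from Lemmas \ref{lem:P}, \ref{lem:equiv} and \ref{lem:liou}. Case (3) is contained in Lemma \ref{lem:equiv}.

For (2), suppose that unstable solutions have positive probability. By separability there are $\phi\in C_c^1(\mathbb H)$ and $\eta>0$ such that the open condition $B_v(\phi,\phi)<-\eta$ has positive probability. For small $\e$ it then holds for $v=v_{\e,y}$ on a set of $y$ of measure at least $1/c$. Transplanting $\phi$ at well separated points of this set, we obtain at least $\e^{1-n}/c$ negative directions with disjoint supports. This contradicts (2). Lemmas \ref{lem:stable} and \ref{lem:equiv} now give (A6).

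A rectifiable $V$ satisfies (d) of Lemma \ref{lem:equiv}, and hence (A6). The converse is part of Lemma \ref{lem:star} below.
\end{proof}

\subsection{The limit on the boundary}

In this subsection we assume (A6), so that $\mu=\|V\|$. Adding a constant to $\sigma$ only shifts $\beta$, $K$, $\kappa$ and $\rho$ by a common constant. We may thus assume $\sigma\ge c_0$ on $[-C,C]$. Put
\[
V^*=V+c_0^{-1}\bar\sigma|\pO|.
\]
Passing to the limit in \eqref{stress}, we obtain for tangential $g$
\begin{equation}\label{star}
c_0\,\delta V^*(g)=-\lambda\int_\Omega\langle g,dDu\rangle,\qquad |\delta V^*(g)|\le c\int|g|\,d\|V^*\|.
\end{equation}
The inequality uses $|Du|\le2\mu$, which follows from $|\nabla\Phi(u_\e)|\le e_\e$. So $V^*$ is a varifold with free boundary. The estimates in the next lemma are known for such varifolds \cite{GJ,D}, and we include the short proof.

\begin{lem}\label{lem:star}
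For $x\in\pO$ and small $r$, the function $e^{cr}r^{1-n}\|V^*\|(B_r(x))$ is nondecreasing and $\|\delta V^*\|(B_r(x))\le cr^{n-2}$. Moreover $\|\delta V^*\|(\R^n)<\infty$, and $V=V_\Omega+\Theta|\pO|$ with $\Theta\in L^\infty(\pO)$. In particular $V$ is rectifiable.
\end{lem}

\begin{proof}
The field $X(y)=y-x-(\langle y-x,\nabla d(y)\rangle-d(y))\nabla d(y)$ is tangential. It satisfies $X=y-x+O(|y-x|^2)$ and $\nabla X=I+O(|y-x|)$. Let $\zeta$ be a nonincreasing cutoff which equals $1$ near $0$ and vanishes on $[1,\infty)$, and let $M(r)=\int\zeta(|y-x|/r)\,d\|V^*\|$. Using $\zeta(|y-x|/r)X$ in \eqref{star} gives $(n-1-cr)M\le(1+cr)rM'$. This proves the monotonicity. Hence $\|V^*\|(B_r(x))\le cr^{n-1}$, and Lemma \ref{lem:equiv}(d) gives the form of $V$.

For any $g\in C^1$, apply \eqref{star} to $g-\zeta(d/\delta)\langle g,\nabla d\rangle\nabla d$. By Lemma \ref{lem:equiv}(d),
\[
\Big|\delta V^*(g)+\int\langle g,\nabla d\rangle\frac{|\zeta'(d/\delta)|}{\delta}|S\nabla d|^2dV^*\Big|\le c\int|g|\,d\|V^*\|+o(1)
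\]
as $\delta\to0$. Taking $g=\nabla d$ near $\pO$ shows that the nonnegative measures in the integral on the left have bounded mass. Thus there is a finite measure $\Lambda\ge0$ on $\pO$ with $|\delta V^*(g)-\int\langle g,\nu\rangle d\Lambda|\le c\int|g|\,d\|V^*\|$. Taking for $g$ a cutoff of $\nabla d$ on $B_{2r}(x)$ gives $\Lambda(B_r(x))\le cr^{n-2}$.
\end{proof}

We will use Allard's strong constancy lemma in the following form.

\begin{lem}[{\cite[Section 1]{A2}}]\label{lem:const}
Let $O\subset\R^{n-1}$ be a ball. Suppose that $f_j\ge0$ are bounded in $L^1(O)$ and converge as measures to a constant, and that $|\int f_j\dv X|\le o(1)\|X\|_{C^1}$ uniformly for $X\in C^1_c(O;\R^{n-1})$. Then $f_j$ converges in $L^1_{\rm loc}(O)$.
\end{lem}

Given $x\in\pO$, choose coordinates in which $x=0$ and $\Omega$ is locally $\{y_n>\varphi(y')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Define $\Psi_r(z,t)=(rz,rt+\varphi(rz))$. Then $r^{-1}\Psi_r={\rm id}+O(r)$ in $C^2_{\rm loc}$.

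\begin{proof}[Proof of Theorem \ref{thm:str} (1)]
\emph{Step 1: blow-up.} Almost every $x\in\pO$ is a Lebesgue point of $\Theta$ and of $y\mapsto\int f\,d\mathcal Y_y$ for all continuous $f$, and satisfies
\[
\mu(\Omega\cap B_r(x))=o(r^{n-1}),\qquad\int_{\Omega\cap B_r(x)}|u-u(x)|=o(r^n).
\]
Fix such a point. Since $\alpha\le2\mu$ and $\alpha(\pO)=0$, we also have $\alpha(B_r(x))=o(r^{n-1})$.

Choose $r_j\to0$, and then terms $\e_j$ of the sequence with $\delta_j=\e_j/r_j\to0$ sufficiently fast. Put $v_j=u_{\e_j}\circ\Psi_{r_j}$, $e_j=\delta_j|\nabla v_j|^2/2+W(v_j)/\delta_j$ and $Q=\{|z|<2,\ 0<t<2\}$. By (A6), \eqref{wells} and a diagonal argument, we can arrange that
\begin{gather}
e_j\,dz\,dt\to c_0\Theta(x)\cH^{n-1}\lfloor_{\{t=0\}},\qquad f(v_j(\cdot,0))\rightharpoonup\int f\,d\mathcal Y_x,\label{b1}\\
\int_Q\delta_j|\nabla_zv_j|^2+\Big|\delta_j(\partial_tv_j)^2-\frac{2W(v_j)}{\delta_j}\Big|+e_j1_{\{t>1/2\}}+|v_j-u(x)|\to0,\label{b2}\\
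\limsup_{j\to\infty}\int_{Q\cap\{||v_j|-1|<b\}}e_j\le cb\label{b3}
\end{gather}
for all continuous $f$ and all small rational $b>0$.

Let $\zeta\in C_c^\infty([0,2))$ be a cutoff equal to $1$ on $[0,1]$, and put
\[
f_j(z)=\sigma(v_j(z,0))+\int_0^2\zeta e_j\,dt.
\]
Use in \eqref{stress} the push-forward by $\Psi_{r_j}$ of the field $(\zeta(t)X(z),0)$. This gives
\[
\Big|\int f_j\dv X\,dz\Big|\le c\|X\|_{C^1}\Big(r_j+\int_Q\delta_j|\nabla v_j||\nabla_zv_j|\Big)=o(1)\|X\|_{C^1}.
\]
By \eqref{b1} and Lemma \ref{lem:const}, $f_j\to c_0\beta(x)$ in $L^1(\{|z|<1\})$.

\emph{Step 2: choice of a slice.} Fix $s\in{\rm spt}\,\mathcal Y_x$ and a small $\eta>0$. By \eqref{b1}, the measure of $\{|z|<1:|v_j(z,0)-s|<\eta\}$ is bounded below for large $j$. By \eqref{b3} and Chebyshev's inequality, we can fix $b\in(0,\eta)$ and find points $z_j$ in these sets with the following properties. Writing $w_j=v_j(z_j,\cdot)$, we have
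\[
f_j(z_j)\to c_0\beta(x),\qquad\int_{\{t<2:\,||w_j|-1|<b\}}e_j(z_j,t)\,dt\le\eta,
\]
and the integral over $\{z_j\}\times(0,2)$ of the integrand in \eqref{b2} tends to zero.

The function $\delta_j^2(w_j')^2-2W(w_j)$ has $L^1$ norm $o(\delta_j)$, and by \eqref{reg} its Lipschitz constant is at most $c/\delta_j$. It therefore tends to zero uniformly. We also have $w_j(1)\to u(x)$, $\delta_jw_j'(0)=\sigma'(w_j(0))+o(1)$ and
\begin{equation}\label{slice}
c_0\beta(x)=\sigma(w_j(0))+\int_0^1|\Phi(w_j)'|\,dt+o(1).
\end{equation}

\emph{Step 3: counting layers.} For large $j$, $w_j'$ does not vanish where $||w_j|-1|\ge b$. Let $\omega$ be the first well whose open $b$-neighborhood is visited by $w_j$. If $w_j(0)$ lies in this neighborhood, then $|F'_\omega(w_j(0))|\le2q(w_j(0))+o(1)\le c\eta$. Otherwise $w_j$ moves monotonically towards $\omega$ until it enters the neighborhood. Then $\delta_jw_j'(0)=p_\omega(w_j(0))+o(1)$, so $F'_\omega(w_j(0))=o(1)$.

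Afterwards, each excursion of $w_j$ in $[0,1]$ outside the two neighborhoods is a monotone passage from one to the other. Each passage contributes $c_0+O(b^2)$ to \eqref{slice}. Their number $N$ is thus bounded independently of $j$ and $\eta$, and $u(x)=(-1)^N\omega$. The time spent in the neighborhoods contributes at most $\eta$. Altogether,
\[
|F'_\omega(s)|+|c_0\beta(x)-F_\omega(s)-Nc_0|\le c\eta.
\]
Letting $\eta\to0$ along a sequence on which $\omega$ and $N$ are constant proves \eqref{quant}.
\end{proof}

The boundary energy estimate which gives $BV$ regularity in \cite{KT} depends on (A4). We use integrality instead. For capillary varifolds satisfying a density bound, finiteness of the perimeter of the wetted region was proved in \cite{DEGL}. We need the following theorem of Lahti \cite[Theorem 1.1]{L}, applied to each component of $\pO$. For measurable $E\subset\pO$, let $\Sigma E$ be the set of points at which both $E$ and $\pO\setminus E$ have positive lower density. If $\cH^{n-2}(\Sigma E)<\infty$, then $E$ has finite perimeter. The perimeter is then at most $\cH^{n-2}(\Sigma E)$, since $\Sigma E$ contains the reduced boundary.

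\begin{proof}[Proof of Theorem \ref{thm:str} (2)]
By \eqref{quant}, $\beta-\rho$ is a nonnegative integer, so $\hat V$ is integral. The function $\rho$ takes values in the compact null set $K'=(K+\Z)\cap(\kappa,\kappa+1)$. On $K'$, the usual distance is comparable to the distance modulo $1$. Let $\vartheta(x)$ be the upper $(n-2)$-density of $\|\delta V^*\|$ at $x$. By Lemma \ref{lem:star} and the density theorem \cite[\S3]{S},
\begin{equation}\label{dens}
\int_{\pO}\vartheta\,d\cH^{n-2}<\infty.
\end{equation}

\emph{Step 1: tangent cones.} The varifold $V^*=V_\Omega+\beta|\pO|$ has multiplicity at least one. By Lemma \ref{lem:star} and Allard's compactness theorems \cite{A}, every blow-up $\mathbf C$ of $V^*$ at $x\in\pO$ is rectifiable with multiplicity at least one, and integral in $\{t>0\}$. By \eqref{star}, the sum of $\mathbf C$ and its reflection across $\{t=0\}$ is stationary. It has constant mass ratios, so it is a cone.

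The monotonicity in Lemma \ref{lem:star} also allows us to apply Almgren's stratification theorem, in the form of \cite{W}, to the density of $V^*$ on $\pO$. It shows that at $\cH^{n-2}$ a.e.\ $x\in\pO$, some blow-up $\mathbf C$ is invariant along an $(n-2)$-dimensional subspace $T\subset\{t=0\}$. Fix such $x$ and $\mathbf C=\lim V_j$, where $V_j=(\Psi_{r_j}^{-1})_\#V^*$. Then
\[
\mathbf C=\beta_+|P_+|+\beta_-|P_-|+\sum_{l}|P_l|.
\]
Here $P_\pm$ are the two components of $\{t=0\}\setminus T$, and $\beta_\pm$ are constants. The $P_l$ are finitely many half-planes bounded by $T$, possibly repeated, which make angles $\theta_l\in(0,\pi)$ with $P_+$. Stationarity in tangential directions gives $\beta_--\beta_+=\sum\cos\theta_l$, and so $\|\delta\mathbf C\|=(\sum\sin\theta_l)\cH^{n-2}\lfloor_T$. By lower semicontinuity of the first variation,
\begin{equation}\label{jump}
{\rm dist}(\beta_+-\beta_-,\Z)\le\sum_l(1-|\cos\theta_l|)\le\sum_l\sin\theta_l\le\vartheta(x).
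\end{equation}

\emph{Step 2: blow-up of $\rho$.} Let $O\Subset P_\pm$ be a ball, and choose $t_0>0$ so that $\overline O\times[0,2t_0]$ misses every $P_l$. For $z\in O$, let $f_j(z)$ be the sum of the multiplicities of $V_j$ at the points $(z,t)$ with $0\le t<t_0$. Then $f_j(z)\equiv\rho(\Psi_{r_j}(z,0))$ modulo $1$ for a.e.\ $z$. Varifold convergence gives
\[
\int_{G_{n-1}(O\times[0,2t_0])}\big(|S-\mathbf e_n^\perp|+1_{\{t\ge t_0\}}\big)\,dV_j\to0.
\]
By the area formula, $f_j\to\beta_\pm$ as measures, and
\[
\int f_j\dv X\,dz=\delta V_j\big((\zeta(t/t_0)X,0)\big)+o(1)\|X\|_{C^1}=o(1)\|X\|_{C^1}.
\]
Here $\zeta$ is as in the preceding proof, and the last equality follows from \eqref{star}. Lemma \ref{lem:const} gives $f_j\to\beta_\pm$ in $L^1_{\rm loc}(O)$. Hence $\rho\circ\Psi_{r_j}$ converges locally in measure on $P_\pm$ to constants $\rho_\pm\in K'$ congruent to $\beta_\pm$. By \eqref{jump}, $|\rho_+-\rho_-|\le c\vartheta(x)$.

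\emph{Step 3.} If $s\notin K'$ and $x\in\Sigma\{\rho>s\}$, then $s$ lies strictly between $\rho_-$ and $\rho_+$. The set of such $s$ is therefore empty if $\vartheta(x)=0$, and has length at most $c\vartheta(x)$ in general. Fubini's theorem on $\{\vartheta>0\}$, which is $\sigma$-finite for $\cH^{n-2}$ by \eqref{dens}, gives
\[
\int_{\R\setminus K'}\cH^{n-2}(\Sigma\{\rho>s\})\,ds\le c\int_{\pO}\vartheta\,d\cH^{n-2}<\infty.
\]
As $K'$ is null, Lahti's theorem and the coarea formula yield $\rho\in BV(\pO)$. Thus $\hat V=V^*-\rho|\pO|$ has finite first variation. For tangential $g$, \eqref{star} gives
\[
\delta\hat V(g)=-\frac{\lambda}{c_0}\int_\Omega\langle g,dDu\rangle+\int_{\pO}\langle g,dD\rho\rangle,
\]
and restriction to $\pO$ proves \eqref{young}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and Corollary \ref{cor}]
Theorem \ref{thm:main} (1) follows from Theorems \ref{thm:equi} and \ref{thm:str}. In both cases of the corollary, $(s-s_\omega)F'_\omega(s)\ge0$, so (Q) and (A6) hold.

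In case (1), $\inf F_\omega=\sigma(\omega)$, and \cite[Theorems 3.1 and 3.2]{KT} give everything except integrality. By \eqref{quant}, $\Theta=c_0^{-1}|\Phi(\tilde u)-\Phi(\omega)|+N$ is an integer.

In case (2), the two numbers $c_0^{-1}F_\omega(s_\omega)$ are distinct modulo $1$. So $\rho(x)$ determines $\omega=:\tilde u(x)$ in \eqref{quant}. It follows that $\tilde u\in BV(\pO)$ and that $\mathcal Y_x$ is the Dirac mass at $s_{\tilde u(x)}$, which gives the convergence of the traces. Now $V'=V_\Omega+N|\pO|=V^*-c_0^{-1}F_{\tilde u}(s_{\tilde u})|\pO|$, and the remaining claims follow from Lemma \ref{lem:star} and \eqref{star}.
\end{proof}

\subsection{Necessity of (Q)}\label{sec:ex}

We construct solutions which oscillate along the boundary with period $\ell\e$. We treat $\ell$ as an additional unknown in a min-max problem, as one does for periodic orbits of prescribed energy with the free period action functional (see \cite{Ab}). The derivative in $\ell$ measures the discrepancy.

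\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $\Omega$ be the unit disc. By Theorem \ref{thm:equi}, it suffices to find a sequence with $\xi\ne0$. Replacing $s$ by $-s$ if necessary, assume that $F=F_+$ is not quasi-convex. Choose $a<s_0<b$ with
\[
m:=F(s_0)=\max_{[a,b]}F>\max\{F(a),F(b)\}.
\]

\emph{Step 1: truncation.} Fix $R>\max\{1,|a|,|b|\}$. We modify $W$ and $\sigma$ outside an interval $[R_-,R_+]\supset[-R,R]$, keeping (A1), so that $W''$ and $\sigma$ are constant near $+\infty$ and near $-\infty$. On the right we do this as follows.
\begin{itemize}
\item[(i)] If $F'\ge0$ on $[R,\infty)$, we take $R_+=R+1$ and preserve this inequality.
\item[(ii)] Otherwise we take $R_+\ge R$ with $F'(R_+)<0$. We arrange that the new $F$ has exactly one critical point in $[R_+,\infty)$, and that its critical value is not in $m+c_0\Z$.
\end{itemize}
This is possible because a smooth change of $F$ on $(1,\infty)$ amounts to a smooth change of $\sigma$. The left side is treated symmetrically; note that $F_+-F_-=\mp c_0$ for $\pm s\ge1$. We work with the modified functions, and show in Step 5 that our solutions take values in $(R_-,R_+)$.

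Fix $\lambda>\max\{c_0,m-\inf\sigma\}$ and put $\mathcal E_\e(u)=E_\e(u)+\lambda\int_\Omega(1-u)$. Its critical points in $H^1(\Omega)$ are smooth and satisfy \eqref{eq} and (A5). For $\e<1$ they are uniformly bounded by the maximum principle. Let $H_k\subset H^1(\Omega)$ consist of the functions invariant under rotation by $2\pi/k$. For small $\eta>0$ and large $k$, define the $C^1$ function
\[
G(u,\ell)=\ell\Big(\frac{\mathcal E_\e(u)}{2\pi}-m+\eta\Big),\qquad\e=\frac{2\pi}{k\ell},
\]
on $H_k\times(0,\infty)$. With $\xi_\e$ formed from $u$, direct differentiation gives
\begin{equation}\label{dG}
G-\ell\,\partial_\ell G=\frac{\ell c_0}{2\pi}\int_\Omega\xi_\e\,dx.
\end{equation}
Below, $c$ is independent of $k$ and $\eta$.

\emph{Step 2: a lower bound.} For $u\in H_k$, let $\bar u$ be its average over rotations and let $w=u-\bar u$. The Wirtinger and trace inequalities give, for $\ell\le1$,
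\[
\frac1\e\int_\Omega w^2+\int_{\pO}w^2\le c\Big(\frac1{\e k^2}+\frac1k\Big)\int_\Omega|\nabla w|^2\le c\ell\e\int_\Omega|\nabla w|^2.
\]
Since $W''$ and $\sigma''$ are bounded, there is $\ell_0>0$, independent of $k$ and $\eta$, with two properties for $\ell\le\ell_0$. First, $\mathcal E_\e(u)\ge\mathcal E_\e(\bar u)$. Second, every critical point in $H_k$ is radial, as one sees by testing the equation with $w$.

Let $\ell=\ell_0$ and suppose that $u$ has mean value $s_0$ on $\pO$. Put $\Gamma(s)=|\Phi(s)-c_0|$. The bulk energy density of $\bar u$ is at least $\langle x,\nabla\Gamma(\bar u)\rangle$, so
\[
\mathcal E_\e(\bar u)\ge2\pi m+\int_\Omega\lambda(1-\bar u)-2\Gamma(\bar u)\,dx.
\]
The function $\lambda(1-s)-2\Gamma(s)$ is nonnegative at $\pm1$, and hence is at least $-c(\sqrt W+W)$. If $\mathcal E_\e(\bar u)\le2\pi m$, then $\int_\Omega W(\bar u)\le c\e$. In any case, $\mathcal E_\e(u)\ge2\pi m-c\sqrt\e$. With $g_0=\eta\ell_0/4$, we conclude for large $k$ that
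\begin{equation}\label{link}
G(u,\ell_0)\ge3g_0\quad\mbox{whenever $u$ has mean value $s_0$ on }\pO.
\end{equation}

\emph{Step 3: a two-parameter family.} Let $Z:\R\to\R$ solve $Z'=(2W(Z)+\eta^4)^{1/2}$ with $Z(0)=1$. Put $y_a=Z^{-1}(a)$ and $y_b=Z^{-1}(b)$, so that $1/c\le y_b-y_a\le c|\log\eta|$. For $y\in[y_a,y_b]$ and $t\ge0$ set
\[
P(y,t)=Z\big({\rm sign}(y)(|y|-t)^+\big).
\]
Then $P=1$ for $t\ge|y|$, $|P_y|=|P_t|$, and
\[
\int_0^\infty\tfrac12P_t^2+W(P)\,dt\le\int_0^\infty P_t^2\,dt\le\Gamma(Z(y))+c\eta^2.
\]
For $h\in[0,1]$, let $y(z)$ be the truncation to $[y_a,y_b]$ of
\[
y_a+h(y_b-y_a+\eta^{2/3}\ell)-\eta^{2/3}{\rm dist}(z,\ell\Z).
\]
In each period, the set $\{y_a<y(z)<y_b\}$ has length at most $\ell_1=2(y_b-y_a)\eta^{-2/3}$. In polar coordinates $(r,\varphi)$, define $u^{h,\ell}=P(y(\varphi/\e),(1-r)/\e)$ for $(h,\ell)$ in the rectangle $\mathcal R=[0,1]\times[\ell_0/8,3\ell_1]$. For large $k$ this is a continuous family in $H_k$. Its boundary value is $a$ when $h=0$ and $b$ when $h=1$.

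Since $|y'|^2\le\eta^{4/3}$, for small $\eta$ and then large $k$ we have on $\mathcal R$
\[
G(u^{h,\ell},\ell)\le\int_0^\ell F(Z(y(z)))-m+2\eta\,dz.
\]
The integrand is at most $2\eta$, and it is at most $-\eta$ where $y\in\{y_a,y_b\}$. Therefore
\begin{equation}\label{family}
G\le g_0\ \mbox{ on }\partial\mathcal R,\qquad G\le g_1:=2\eta\ell_1\le c\eta^{1/3}|\log\eta|\ \mbox{ on }\mathcal R.
\end{equation}

\emph{Step 4: solutions with positive discrepancy.} Let $L=\max_{\mathcal R}|\log\ell|+2g_1/g_0$, which is independent of $k$. We claim that for each large $k$ there is $(u_k,\ell_k)$ with
\begin{equation}\label{crit}
g_0\le G\le2g_1,\quad|\log\ell|\le L+1,\quad\partial_uG=0,\quad|\ell\,\partial_\ell G|\le g_0/2.
\end{equation}
Suppose not. On the set defined by the first two conditions, $u$ is bounded in $H^1$. Moreover $\partial_uG$ is an isomorphism plus a compact map, so sequences in this set with $\partial_uG\to0$ are precompact. Hence there is $\delta>0$ such that at every point of the set, $\|\partial_uG\|>\delta$ or $|\ell\,\partial_\ell G|>g_0/2$.

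Use $(u,\log\ell)$ as coordinates. A partition of unity gives a bounded, locally Lipschitz vector field with the following properties. It vanishes on $\{G\le g_0\}$, and its second component has absolute value at most $2/g_0$. Along it $G$ is nonincreasing, and $G$ decreases at rate at least one on $\{2g_0\le G\le g_1,\ |\log\ell|\le L\}$. Let the family $(u^{h,\ell},\ell)$ flow for time $g_1$. It stays in $\{|\log\ell|\le L\}$. By \eqref{family} it is fixed on $\partial\mathcal R$ and ends in $\{G\le2g_0\}$. By the Poincar\'e--Miranda theorem, the final family contains a pair with $\ell=\ell_0$ and boundary mean $s_0$. This contradicts \eqref{link} and proves the claim.

By symmetry, $u_k$ is a critical point of $\mathcal E_\e$ on all of $H^1(\Omega)$. As $k\to\infty$ we obtain a sequence satisfying (A2), (A3) and (A5) for the modified functions. By \eqref{dG} and \eqref{crit},
\begin{equation}\label{posdisc}
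\frac{g_0}2\le\frac{\ell_kc_0}{2\pi}\int_\Omega\xi_\e\,dx\le3g_1,
\end{equation}
so $\xi\ne0$. Along a subsequence, $\ell_k\to\ell^\eta$, and the blow-ups of $u_k$ at $(1,0)$ converge to an $\ell^\eta$-periodic solution $v^\eta\in\mathcal X$. The measure $\PP$ is uniformly distributed on the translates of $v^\eta$. By Lemma \ref{lem:equiv}, $v^\eta$ is not flat, so $\ell^\eta\ge\ell_0$ by Step 2. By \eqref{defect} and \eqref{posdisc},
\begin{equation}\label{small}
\int_0^{\ell^\eta}\!\!\int_0^\infty|v^\eta_z|^2\,dt\,dz\le3g_1.
\end{equation}

\emph{Step 5: removal of the truncation.} We claim that $R_-<v^\eta(\cdot,0)<R_+$ for small $\eta$. Granting this, fix such an $\eta$. For large $k$ we have $R_-<u_k<R_+$ on $\pO$, and then in $\Omega$ by the maximum principle. So $u_k$ solves the original problem, and the theorem follows.

We prove the upper bound; the lower bound is proved in the same way. In case (i), Lemma \ref{lem:fol}(1) gives $v^\eta(\cdot,0)\le R$. In case (ii), suppose that $\max v^\eta(\cdot,0)\ge R_+$ along a sequence $\eta\to0$.

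Suppose first that $v^\eta(\cdot,0)$ takes the value $R_+$ for infinitely many of these $\eta$. By \eqref{small} and $g_1\to0$, suitable translates converge to a flat solution $v$ with $v(0)=R_+$. A bounded solution of $v''=W'(v)$ on $[0,\infty)$ with $v(0)>1$ satisfies $v'=-q(v)$. Thus $F'(R_+)=0$, a contradiction.

Hence $v^\eta(\cdot,0)>R_+$ everywhere for small $\eta$ in the sequence. Choose $k=k(\eta)\to\infty$ sufficiently fast. By \eqref{crit}, \eqref{posdisc} and $\ell^\eta\ge\ell_0$, we obtain a sequence of solutions with boundary values above $R_+$ such that $\mathcal E_\e\to2\pi m$ and $\int_\Omega\xi_\e\to0$. It satisfies (A6) by Lemma \ref{lem:equiv}. Its limits $V$, $u$ and $\beta$ are rotationally invariant. In particular $\beta$ is constant, and
\begin{equation}\label{total}
2\pi m=2\pi c_0\beta+c_0\|V\|(\Omega)+2\lambda|\{u=-1\}|.
\end{equation}

The integral varifold $V_\Omega$ is a sum of concentric circles, which can accumulate only at the origin. Suppose that it is nonzero, and let the outermost circle have radius $r$ and multiplicity $N$. By \eqref{star}, $u=-1$ outside this circle and $Nc_0=2\lambda r$. The last two terms of \eqref{total} then add up to at least $4\pi\lambda r^2+2\pi\lambda(1-r^2)\ge2\pi\lambda$. The same bound holds if $V_\Omega=0$ and $u\equiv-1$. Since $c_0\beta\ge\inf\sigma$, both cases contradict the choice of $\lambda$.

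Therefore $V_\Omega=0$, $u\equiv1$ and $c_0\beta=m$. By \eqref{quant}, $F$ has a critical point in $[R_+,\infty)$ with value in $m+c_0\Z$. This contradicts (ii).
\end{proof}

\section{Additional remarks}\label{sec:rem}

\subsection{Examples}
Condition (Q) holds whenever $|\sigma'|\le\sqrt{2W}$. It thus includes the endpoint $C_1=1$ of (A4), where perfect wetting can occur.

Now let $W(s)=(1-s^2)^2/2$, so that $p_1(s)=(1-s)|1+s|$. For a linear contact energy $\sigma(s)=hs$, (Q) holds exactly when $h=0$ or $|h|\ge1$. An arbitrarily small linear term therefore destroys the rectifiability which holds for the Neumann problem by \cite{LPS}. By Theorem \ref{thm:equi}, this can only happen along sequences whose Morse index is not $o(\e^{1-2})$ in the disc, and not $o(\e^{1-n})$ in general.

For $\sigma(s)=hs+gs^2/2$, (Q) holds for every $h$ if and only if $g\ge2=\sup p_1'$. In that range $F_\pm$ are strictly convex, and Corollary \ref{cor}(2) applies for $0<|h|<g$.

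\subsection{The first variation of $V$}
Theorem \ref{thm:str}(2) concerns $\hat V$ rather than $V$, since $V$ also records the energy of boundary layers. From Theorem \ref{thm:equi}, Lemma \ref{lem:star} and $V=V^*-c_0^{-1}\bar\sigma|\pO|$, we see that $\|\delta V\|(\R^n)$ is finite if and only if (A6) holds and $\bar\sigma\in BV(\pO)$. Corollary \ref{cor} gives two cases in which this is so. We do not claim that (Q) alone implies $\bar\sigma\in BV(\pO)$.

\subsection{Other domains}
Theorem \ref{thm:main} characterizes the pairs $(W,\sigma)$ for which the conclusions hold in all domains. As in (A2) and (A3), the counterexamples have a bounded multiplier, and their mass is not prescribed. Adding dummy variables gives solutions with the same defect in the product of the disc with $\R^{n-2}$. Our construction uses rotational symmetry, and we do not know whether the failure of (Q) produces a counterexample in every bounded domain.

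\end{document}
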